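# What Does It Cost to Falsify the Consciousness-Causes-Collapse Hypothesis?

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Barros and Oas argued that the hypothesis that consciousness collapses the wave function is unfalsifiable, because a conscious being must remain in contact with a thermal bath. We show that thermal contact alone does not imply this, and we replace the argument with a theorem. For a Markovian bath, and a collapse that acts on its pointer variables, every conclusive test produces an entropy of at least $4k_B/r$, where $r$ is the largest ratio of collapse rate to decoherence rate. The bound covers arbitrary internal dynamics, adaptive control and quantum error correction. For a family of macroscopic model observers, we construct tests that come within a factor $1.68$ of it. When the collapse is continuous and the bath monitors the collapsing observables themselves, the bound rises to $8k_B/r^2$.

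## 1 Introduction

Quantum Mechanics (QM) prescribes a linear evolution, yet measurements have single outcomes. One response to this measurement problem, developed from von Neumann's analysis [1] and defended by Wigner [2], holds that linearity fails when a conscious observer becomes involved. This is the *Consciousness Causes Collapse Hypothesis* (CCCH). Since it changes the dynamics, one may hope to test it.

Yu and Nikolić [3] claimed that existing experiments already refute CCCH. De Barros and Oas [4] found the flaw in that claim and went further. A living observer must be warm, they argued, and its entanglement with a thermal bath leaves a mixture whether or not a collapse occurs. They concluded that CCCH is unfalsifiable for all practical purposes.

Later work has made parts of the difficulty quantitative. Aaronson, Atia and Susskind [5] proved that detecting interference between two branches has essentially the circuit complexity of swapping them. Zhang, Bernales and Aspuru-Guzik [6] computed the loss of visibility for a reasoning agent whose records are stored without protection. In the other direction, it has been proposed to run the observer on a quantum computer [7, 8], and Chalmers and McQueen [9] gave finite-rate versions of CCCH that such machines could test. Salzmann, Lami, Plenio and Huelga [10] determined how well two Markovian dynamics can be distinguished in a given time. None of these results gives a thermodynamic limit for an experimenter who may correct errors and take as long as she likes.

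Here we derive such a limit. Suppose an experiment rejects CCCH with probability $p_0$ if there is no collapse, and with probability $p_1<p_0$ if CCCH is true. We measure its strength by

$$
E=\frac{(\sqrt{p_0}-\sqrt{p_1})^2}{1-p_1},\tag{1}
$$

which tends to $1$ for a conclusive test. We prove that the entropy it produces, in units of $k_B$, obeys $\Sigma\ge 4E/r$. The ratio $r$ falls inversely with the number of constituents that distinguish two conscious states. We also show that the constant is optimal, and we determine exactly when the cost of detecting a weak collapse grows as $r^{-2}$.

Section 2 formulates CCCH for an observer in a bath. Section 3 examines the argument of [4] and gives a test that evades it. Section 4 derives the lower bounds, and Section 5 asks whether they can be improved. We close by discussing their scope.

## 2 CCCH for an observer in a thermal bath

We model the observer as $n$ sites, such as molecules, each with a finite basis of pointer states. A *configuration* is a string $x=(x_1,\dots,x_n)$ of such states, with projector $P_x$. We write $|x-y|$ for the number of sites at which $x$ and $y$ differ. The observer's Hilbert space is spanned by a set $X$ of allowed configurations, closed under the thermal jumps below. We call the apparatus, ancillas and memories the *laboratory*. It may have any finite dimension and may be noiseless.

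**The bath.** Let $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The bath acts through

$$
\mathcal B=\sum_j\mathcal D[B_j]+\sum_i\sum_{a\ne b}w^i_{ab}\,\mathcal D[J^i_{ab}].\tag{2}
$$

The operators $B_j=\sum_x b_j(x)P_x$, with $b_j$ real, describe elastic collisions. The operator $J^i_{ab}=|a\rangle\langle b|$ describes a jump of site $i$. The rates satisfy detailed balance, $w^i_{ab}=w^i_{ba}\,e^{(\epsilon^i_b-\epsilon^i_a)/k_BT}$, for site energies $\epsilon^i_a$. With $W^i_b=\sum_{a\neq b}w^i_{ab}$, the decoherence rate between two configurations is

$$
\gamma(x,y)=\tfrac12\sum_j\big(b_j(x)-b_j(y)\big)^2+\tfrac12\sum_{i:\,x_i\ne y_i}\big(W^i_{x_i}+W^i_{y_i}\big).\tag{3}
$$

If every site decoheres at rate at least $\Gamma$, then $\gamma(x,y)\ge\Gamma|x-y|$.

**The collapse.** We assume that conscious content depends on the configuration, and we consider the two usual forms of collapse law [11, 12]. Individual collapses are nonlinear, but the probabilities of recorded results depend only on their average, which is linear.

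A *sudden* collapse is a measurement with operators $M_k=\sum_x m_k(x)P_x$, where $m_k\ge0$ and $\sum_k m_k(x)^2=1$. Its average is

$$
\Phi(\rho)=\sum_{x,y}c(x,y)P_x\rho P_y,\qquad c(x,y)=\sum_k m_k(x)m_k(y)\in[0,1].
$$

Complete projection onto a conscious state is included. Collapses occur at random times, independent of the quantum outcomes. We assume only that their expected number in any interval of length $t$ is at most $\lambda t$. One example is a single perception that is certain to occur, at a time uniformly distributed in a window of length $1/\lambda$. We define the collapse rate as $\kappa(x,y)=\lambda\,(1-c(x,y))$.

A *continuous* collapse, the kind considered in [9], has generator and rate

$$
\mathcal C=\sum_\mu\mathcal D[F_\mu],\qquad \kappa(x,y)=\tfrac12\sum_\mu\big(f_\mu(x)-f_\mu(y)\big)^2,
$$

where $F_\mu=\sum_x f_\mu(x)P_x$ and the $f_\mu$ are real. Sudden collapses at Poisson times also have this form, with $F_k=\sqrt\lambda\,M_k$.

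In either case, $r$ is the smallest number such that

$$
\kappa(x,y)\le r\,\gamma(x,y)\quad\text{for all }x,y\in X.\tag{4}
$$

We assume $0<r<\infty$.

To see its size, suppose that different experiences correspond to sets $S_1,S_2,\dots$ of configurations at mutual distance at least $d$, and that $\gamma\ge\Gamma|x-y|$. If these sets exhaust $X$, projection onto them has $r\le\lambda/(\Gamma d)$.

If intermediate configurations exist, the projection can be extended to them. Put $\theta(x)=\pi\min\{\operatorname{dist}(x,\bigcup_kS_k)/d,\ 1/2\}$. Take $m_0=\sin\theta$, take $m_k=\cos\theta$ for the nearest set $S_k$, and let the other $m_k$ vanish. If $x$ and $y$ lie at distance less than $d/2$ from two different sets, then

$$
1-c\le 2-\sin\theta(x)-\sin\theta(y)\le 2-\tfrac2\pi\big(\theta(x)+\theta(y)\big)\le 2|x-y|/d,
$$

where the last step is the triangle inequality. Otherwise $c=\cos(\theta(x)-\theta(y))$, and the same bound follows from $1-\cos\vartheta\le2\vartheta/\pi$ on $[0,\pi/2]$. For this law,

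$$
r\le \frac{2\lambda}{\Gamma d}.\tag{5}
$$

**Experiments.** An experiment starts from any joint state of observer and laboratory and lasts any finite time $t_f$. Without collapse, the state obeys

$$
\dot\rho_t=(\mathcal G_t+\mathcal B)\rho_t,\tag{6}
$$

interrupted by finitely many arbitrary quantum channels. Here $\mathcal G_t$ is any piecewise continuous Lindblad generator. It contains the observer's Hamiltonian, its metabolism and the experimenter's controls. Measurements, feedback and repeated runs are included by storing outcomes in the laboratory. A final effect $0\le\Pi\le1$ represents the verdict that CCCH is false. Under CCCH the same procedure runs with the collapse added.

Throughout, $\rho_t$ denotes the state *without* collapse, since that is the case in which a falsification should succeed. The entropy production due to the bath is [13]

$$
\Sigma=\int_0^{t_f}\sigma(\rho_t)\,dt,\qquad \sigma(\rho)=-\operatorname{Tr}\Big[\mathcal B(\rho)\Big(\ln\rho+\frac{H_0}{k_BT}\Big)\Big],\tag{7}
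$$

where $H_0$ is the sum of the site energies. Over an interval in which only the bath acts, this is the change of von Neumann entropy plus the released heat divided by $k_BT$. For interacting or driven sites, (7) is the entropy balance of a bath acting through repeated collisions [14]. If the remaining processes obey the second law, the experiment consumes at least $k_BT\Sigma$ of free energy at ambient temperature $T$.

## 3 A proposed obstruction to falsifying CCCH

In the setup of [4], a photon drives a conditioned animal into one of two responses, and one tries to recover interference between them. In our notation, the coherence between two branches $x$ and $y$ decays as $e^{-\gamma(x,y)t}$. For macroscopically different branches it is negligible long before a perception is complete. The calculation in [6] has the same form.

This reasoning concerns one unprotected superposition. An experimenter can instead spread the coherence over many configurations, as in quantum codes [15], and keep removing the entropy that the bath supplies [16]. We now show that a single perception then suffices, however large $\Gamma$ is.

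Take two-level sites with $\mathcal B=\frac\Gamma2\sum_i\mathcal D[Z_i]$, so that $\gamma=\Gamma|x-y|$. Let $h$ be the binary entropy in bits. By the Gilbert–Varshamov bound [17], there is a binary linear code $X$ of length $n$ with minimum distance $d\ge n/4$ and $|X|\ge2^{n(1-h(1/4))}$. Let its words be the allowed configurations, each with a different conscious content. Under CCCH, one complete projection onto configurations occurs at a uniformly random time in $[0,\tau]$. Thus $r=1/(\Gamma\tau d)$.

For a binary string $e$, define

$$
|\psi_e\rangle=|X|^{-1/2}\sum_{x\in X}(-1)^{e\cdot x}|x\rangle .
$$

This vector depends only on the coset $[e]=e+X^\perp$, and the distinct vectors form an orthonormal basis. The bath flips each bit of $e$ independently at rate $\Gamma/2$. The collapse turns every $|\psi_e\rangle$ into the maximally mixed state.

Set $u=1/36$. Since $h(1/36)+h(1/4)<0.184+0.812<1$, we can fix $u_*\in(u,1/2)$ with $h(u_*)+h(1/4)<1$. Divide $[0,\tau]$ into $N$ equal steps, with $N$ so large that

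$$
u'=u+\tfrac12(1-2u)\big(1-e^{-\Gamma\tau/N}\big)<u_* .
$$

The number $N$ does not depend on $n$.

At the start of each step, prepare the mixture of the $|\psi_e\rangle$ in which the bits of $e$ are independently $1$ with probability $u$. No record of $e$ is kept. At the end of the step, test whether the state lies in the span of the $|\psi_e\rangle$ with $|e|\le u_*n$. This subspace has dimension at most $2^{nh(u_*)}$. Reject CCCH if all $N$ tests pass.

Without collapse, each bit is $1$ with probability $u'$ at the end of a step, and Hoeffding's inequality applies. With collapse, one of the tests is performed on the maximally mixed state. Therefore

$$
p_0\ge1-Ne^{-2n(u_*-u')^2},\qquad p_1\le2^{-n[1-h(1/4)-h(u_*)]}.
$$

Both errors vanish exponentially as the observer grows.

To find the cost, write $e'=e+\xi$, where $\xi$ records the flips during one step. In terms of Shannon entropy $H$ and mutual information $I$, in nats, the step produces

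$$
H([e'])-H([e])=I([e'];\xi)\le I(e';\xi)=H(e')-H(e)\le n(u'-u)\ln\frac{1-u}{u}.
$$

The inequalities are data processing and concavity. Using $u'-u\le(1-2u)\Gamma\tau/(2N)$ and $n\le4d$, we obtain

$$
\Sigma\le\frac{17\ln35}{36}\,n\Gamma\tau<\frac{6.72}{r}.\tag{8}
$$

We do not suggest that an animal could undergo this procedure. The example shows that macroscopic size and irreversible entanglement with a bath cannot by themselves establish unfalsifiability. The test does, however, produce entropy of order $1/r$, and we show next that this is unavoidable.

## 4 How much must a falsification dissipate?

We use the inner product $\langle U,V\rangle=\operatorname{Tr}U^\dagger V$ and its norm. For a state $\rho$ of observer and laboratory, put $\Psi=\sqrt\rho$ and

$$
q(x,y)=\|P_x\Psi P_y\|^2,\qquad K(\rho)=\sum_{x,y}q(x,y)\,\kappa(x,y).
$$

The quantity $K$ is a sum of Wigner–Yanase skew informations [18]. It measures the coherence on which the collapse can act. We first show that holding such coherence produces entropy, and then that no test can succeed without it.

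**Coherence produces entropy.** Consider one pair of opposite jumps, $w\mathcal D[L]+w'\mathcal D[L^\dagger]$. Let $\pi_l$ be the eigenvalues of $\rho$, and $L_{ml}$ the matrix elements of $L$ in its eigenbasis. By detailed balance, the pair contributes to $\sigma$ the amount

$$
\sum_{m,l}|L_{ml}|^2(w\pi_l-w'\pi_m)\ln\frac{w\pi_l}{w'\pi_m}\ \ge\ 4\,\big\|\sqrt w\,L\Psi-\sqrt{w'}\,\Psi L\big\|^2.\tag{9}
$$

We used $(s-t)\ln(s/t)\ge4(\sqrt s-\sqrt t)^2$. For singular $\rho$, the left side defines the contribution in $[0,\infty]$, with terms having $\pi_l=\pi_m=0$ omitted. This comparison of entropy production with a Dirichlet form is standard [19].

For an elastic term, take $L=B_j$ and $w=w'=\frac12$. The right side of (9) is then $2\sum_{x,y}q(x,y)(b_j(x)-b_j(y))^2$.

For $L=J^i_{ab}$, expand $\Psi=\sum_{s,s'}|s\rangle\langle s'|\otimes\Psi_{ss'}$ in blocks with respect to site $i$. The operator $L\Psi$ occupies block row $a$, and $\Psi L$ occupies block column $b$. Dropping the one block they share, the squared norm in (9) is at least

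$$
w^i_{ab}\sum_{s\ne b}\|\Psi_{bs}\|^2+w^i_{ba}\sum_{s\ne a}\|\Psi_{sa}\|^2 .
$$

Summing over unordered pairs $\{a,b\}$ gives $\frac12\sum_{b\ne s}(W^i_b+W^i_s)\|\Psi_{bs}\|^2$. Moreover, $\|\Psi_{bs}\|^2$ is the sum of $q(x,y)$ over pairs with $x_i=b$ and $y_i=s$. Adding all contributions and using (3) and (4), we find

$$
\sigma(\rho)\ \ge\ 4\sum_{x,y}q(x,y)\,\gamma(x,y)\ \ge\ \frac4r\,K(\rho).\tag{10}
$$

**A measure of progress.** As is usual for adaptive protocols [20], we follow one quantity through the experiment. Its change must be bounded in terms of $\rho_t$ alone, because $\Sigma$ tells us nothing about the state under CCCH. The following choice has this property.

Fix $z>0$, and for sudden collapse fix the collapse times. Let $A_t$ be the operator $1+z\Pi$ evolved backward from $t_f$ to $t$ in the Heisenberg picture, *with* collapse. This evolution is unital and positive, so $A_t\ge1$. Define

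$$
\varphi(t)=\operatorname{Tr}\rho_tA_t^{-1}.
$$

At the start, $\operatorname{Tr}\rho_0A_0=1+zp_1$, so Jensen's inequality gives $\varphi(0)\ge1/(1+zp_1)$. By convexity this remains true after averaging over the collapse times. At the end, $(1+z\Pi)^{-1}\le1-z\Pi/(1+z)$. Writing $\mathbb E$ for the average over collapse times, we have

$$
\mathbb E\,[\varphi(0)-\varphi(t_f)]\ \ge\ \frac{zp_0}{1+z}-\frac{zp_1}{1+zp_1}.\tag{11}
$$

The supremum of the right side over $z$ is the number $E$ in (1). It is reached at

$$
z=\frac{\sqrt{p_0}-\sqrt{p_1}}{\sqrt{p_1}\,(1-\sqrt{p_0p_1})},
$$

or as $z\to\infty$ if $p_1=0$. In particular, $E$ increases with $p_0$ and decreases with $p_1$.

It remains to bound the decrease of $\varphi$. We use two inequalities [21], valid for every unital completely positive map $\Lambda$, every $A>0$ and every operator $V$:

$$
\Lambda(A)^{-1}\le\Lambda(A^{-1}),\qquad \Lambda(V)\Lambda(V)^\dagger\le\Lambda(VV^\dagger).\tag{12}
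$$

By the first, a channel $\mathcal N$ common to both hypotheses cannot decrease $\varphi$, since $\operatorname{Tr}\rho\,\mathcal N^\dagger(A)^{-1}\le\operatorname{Tr}\mathcal N(\rho)A^{-1}$. Applying the same inequality to $e^{t\mathcal M^\dagger}$ and differentiating at $t=0$ gives, for any Lindblad generator $\mathcal M$,

$$
\mathcal M^\dagger(A^{-1})+A^{-1}\mathcal M^\dagger(A)A^{-1}\ge0.\tag{13}
$$

The expectation of the left side in $\rho_t$ is the contribution of a common generator $\mathcal M$ to $\dot\varphi$. Thus only the collapse can decrease $\varphi$.

**Sudden collapse.** Across one collapse, $\varphi$ falls by $\operatorname{Tr}\rho\,\Phi(A)^{-1}-\operatorname{Tr}\rho A^{-1}$, where $A$ is the value of $A_t$ just afterward. Completing the square shows that, for any $A>0$ and any $Y$,

$$
2\operatorname{Re}\langle\Psi,Y\rangle-\langle Y,AY\rangle\le\operatorname{Tr}\rho A^{-1},\tag{14}
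$$

with equality at $Y=A^{-1}\Psi$.

Set $V=\Phi(A)^{-1}\Psi$ and $Y=\Phi(V)$. The map $\Phi$ is unital and self-adjoint, and $A-1\ge0$. The second inequality in (12) therefore gives

$$
\langle V,\Phi(A)V\rangle=\|V\|^2+\operatorname{Tr}\big[(A-1)\Phi(VV^\dagger)\big]\ \ge\ \|V\|^2-\|Y\|^2+\langle Y,AY\rangle .
$$

Now use (14) twice, as an equality for $\Phi(A)$ and as an inequality for $A$:

$$
\operatorname{Tr}\rho\,\Phi(A)^{-1}-\operatorname{Tr}\rho A^{-1}\ \le\ 2\operatorname{Re}\langle\Psi,V-Y\rangle-\|V\|^2+\|Y\|^2 .
$$

The right side is a sum over blocks $(x,y)$. With $v=\|P_xVP_y\|$, each block contributes at most

$$
2(1-c)\sqrt q\,v-(1-c^2)v^2\ \le\ \frac{1-c}{1+c}\,q\ \le\ (1-c)\,q .
$$

A collapse at time $t$ thus lowers $\varphi$ by at most $K(\rho_t)/\lambda$. The state $\rho_t$ does not depend on the collapse times, whose mean density is at most $\lambda$. Averaging and using (11),

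$$
E\le\int_0^{t_f}K(\rho_t)\,dt.\tag{15}
$$

**Continuous collapse.** Let $g\ge0$ be any number for which $\mathcal B-g\mathcal C$ is a Lindblad generator. The value $g=0$ is always allowed. A positive value means that part of the bath imitates the collapse.

With $\mathcal M_t=\mathcal G_t+\mathcal B-g\mathcal C$, the two hypotheses have generators $\mathcal M_t+g\mathcal C$ and $\mathcal M_t+(1+g)\mathcal C$. Writing $R=A^{-1}$ and using (13),

$$
\dot\varphi\ \ge\ g\operatorname{Tr}\rho\,\mathcal C(R)+(1+g)\operatorname{Tr}\rho R\,\mathcal C(A)R .\tag{16}
$$

Take one term $\mathcal D[F]$ of $\mathcal C$. The map $\nabla Y=[F,Y]$ is self-adjoint for our inner product, and $\mathcal D[F]=-\frac12\nabla^2$. For Hermitian $G$ and any $Y$, the Leibniz rule gives

$$
\langle Y,\mathcal D[F](G)\,Y\rangle=\langle\nabla Y,G\,\nabla Y\rangle-\operatorname{Re}\langle\nabla Y,\nabla(GY)\rangle .
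$$

Apply this with $(G,Y)=(R,\Psi)$ and with $(G,Y)=(A,R\Psi)$. Putting $U=\nabla\Psi$ and $V=\nabla(R\Psi)$, the contribution of $F$ to (16) is

$$
g\langle U,RU\rangle+(1+g)\langle V,AV\rangle-(1+2g)\operatorname{Re}\langle U,V\rangle .
$$

As a function of $V$, this is smallest at $V=\frac{1+2g}{2(1+g)}RU$. Its value there is

$$
\Big(g-\frac{(1+2g)^2}{4(1+g)}\Big)\langle U,RU\rangle=-\frac{\langle U,RU\rangle}{4(1+g)}\ \ge\ -\frac{\|U\|^2}{4(1+g)},
$$

because $R\le1$. Since $\sum_\mu\|[F_\mu,\Psi]\|^2=2K(\rho)$, integration gives

$$
E\le\frac1{2(1+g)}\int_0^{t_f}K(\rho_t)\,dt.\tag{17}
$$

Combining (10) with (15) and (17) proves our main result.

> **Theorem 1.** In the setting of Section 2, every experiment with $p_0>p_1$ satisfies
> $$
> \Sigma\ \ge\ \frac{4E}{r}\qquad\text{for sudden collapse},\tag{18}
> $$
> $$
> \Sigma\ \ge\ \frac{8(1+g)E}{r}\qquad\text{for continuous collapse},\tag{19}
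> $$
> where $g\ge0$ is any number such that $\mathcal B-g\mathcal C$ is a Lindblad generator.

The duration of the experiment, the size of the laboratory and the strength of the controls do not appear.

The factor $1+g$ can be very large. Suppose that the bath monitors the collapsing observables, in the sense that $F_\mu=\sum_jv_{\mu j}B_j$ up to additive constants. Then

$$
\sum_j\mathcal D[B_j]-g\,\mathcal C=-\tfrac12\sum_{j,k}(1-g\,v^{\mathsf T}v)_{jk}\,[B_j,[B_k,\cdot\,]],\tag{20}
$$

which is a Lindblad generator for $g=\|v\|_{\rm op}^{-2}$.

For example, let the conscious variable be a population average over $d$ two-level sites, $F=\sqrt{\lambda/2}\,\sum_iZ_i/d$, so that its extreme values collapse at rate $\lambda$. Let the bath contain the operators $B_i=\sqrt{\Gamma/2}\,Z_i$. Then $r\le\lambda/(\Gamma d)$ and $g=\Gamma d/\lambda$, so

$$
\Sigma\ \ge\ 8E\,(\Gamma d/\lambda)^2.\tag{21}
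$$

Likewise, if the two-response animal of [4] is modeled as two configurations dephased by the bath, then $g=1/r$ and $\Sigma\ge8(1+r)E/r^2$.

For illustration, take $d=10^{20}$, the number of atoms that [4] estimates to be involved in an insect's response. Take also $\Gamma=10^{12}\,\mathrm s^{-1}$, $\lambda=10^3\,\mathrm s^{-1}$ and $T=300\,$K. These are assumed values. A test with $p_0=0.95$ and $p_1=0.05$ has $E\approx0.59$. By (5) and (18), it consumes at least $4\times10^8\,$J, which would sustain a one-milliwatt metabolism for over ten thousand years. For a population average, (21) requires about $2\times10^{38}\,$J, which exceeds the output of the Sun over ten thousand years.

## 5 Can the bounds be improved?

The tests of Section 3 have $E\to1$ and $r\to0$. Comparing (8) with (18), we see that for conclusive tests on macroscopic observers the general bound cannot be raised by more than a factor $1.68$.

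**The constants.** As inequalities for all experiments, (18) and (19) have optimal constants. Take two configurations dephased at rate $\gamma$, in the state $(1+\varepsilon\sigma_x)/2$, where $\sigma_x$ is the Pauli matrix. The entropy production rate is $\gamma\varepsilon\operatorname{artanh}\varepsilon$. Reject CCCH if a final measurement of $\sigma_x$ gives $+1$. If the final polarizations under the two hypotheses are small and differ by $\delta$, then $E\sim\delta^2/4$.

For one projective collapse at a uniform time in $[0,\tau]$, we have $r=1/(\gamma\tau)$. Starting from polarization $\varepsilon\to0$ and applying no control gives $\delta=\varepsilon e^{-\gamma\tau}$ and $\Sigma\sim\varepsilon^2(1-e^{-2\gamma\tau})/2$. Hence

$$
\frac{r\Sigma}{E}\to\frac{2(e^{2\gamma\tau}-1)}{\gamma\tau},
$$

which tends to $4$ as $\gamma\tau\to0$.

For continuous collapse at rate $\kappa=r\gamma$, reset the system to the $+1$ eigenstate of $\sigma_x$ at rate $\nu_t=(2\gamma+\kappa)\varepsilon_t/(1-\varepsilon_t)$, where $\varepsilon_t=\varepsilon_fe^{(\gamma+\kappa)(t-t_f)}$. Starting from $\varepsilon_0$, the polarization without collapse is then $\varepsilon_t$. The difference between the hypotheses obeys

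$$
\dot\delta=\kappa\varepsilon_t-(\gamma+\kappa+\nu_t)\delta,\qquad\delta(0)=0 .
$$

Put $\chi=1-e^{-2(\gamma+\kappa)t_f}$. As $\varepsilon_f\to0$,

$$
\delta(t_f)\sim\frac{\kappa\varepsilon_f\chi}{2(\gamma+\kappa)},\qquad
\Sigma\sim\frac{\gamma\varepsilon_f^2\chi}{2(\gamma+\kappa)},\qquad
\frac\Sigma E\to\frac{8(1+r)}{r^2\chi}.
$$

Letting $t_f\to\infty$ reaches (19), with $g=1/r$, for every value of $r$.

**The exponent.** We can also decide, for each individual model, whether the cost is linear or quadratic. Fix a bath with $\gamma(x,y)>0$ for $x\ne y$, and fix $\mathcal C\ne0$. Let the collapse generator be $\eta\,\mathcal C$ with $\eta\to0$, so that $r$ is proportional to $\eta$. Fix $0<\alpha<1/2$, and let $\Sigma_*(\eta)$ be the infimum of $\Sigma$ over experiments with $p_1\le\alpha$ and $p_0\ge1-\alpha$.

Both upper bounds below use repeated rounds of the same kind. The observer is prepared in a maximally entangled state $\Omega=|\omega\rangle\langle\omega|$ with an ancilla, evolves with $\mathcal G_t=0$, and is measured together with the ancilla.

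Suppose first that every $f_\mu$ lies in the span of the constant function and the $b_j$. By (20) we may take $g$ proportional to $1/\eta$, so (19) gives a lower bound of order $\eta^{-2}$. For the upper bound, note that the derivative of $e^{t(\mathcal B+\eta\mathcal C)}(\Omega)$ at $\eta=0$ is $t\,\mathcal C(\Omega)+O(t^2)$. This is nonzero for some small fixed $t$. Some outcome probability therefore shifts by an amount of order $\eta$, and $O(\eta^{-2})$ rounds suffice by Chebyshev's inequality. Each round produces bounded entropy.

Suppose instead that some $f_\mu$ lies outside that span. Let $Q$ project onto the orthogonal complement of $|\omega\rangle$, the $B_j|\omega\rangle$ and the $J^i_{ab}|\omega\rangle$ with $w^i_{ab}>0$. The map $Y\mapsto Y|\omega\rangle$ is injective on operators of the observer, and the jump operators have zero diagonal. Hence

$$
\operatorname{Tr}Q\,\mathcal C(\Omega)=\sum_\mu\big\|QF_\mu|\omega\rangle\big\|^2=:k>0,\qquad \operatorname{Tr}Q\,\mathcal B(\Omega)=0 .
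$$

In a round of length $t=\eta^2$, the outcome $Q$ has probability $O(\eta^4)$ without collapse and $k\eta^3+O(\eta^4)$ with it. Run $\lceil M\eta^{-3}\rceil$ rounds, and reject CCCH if $Q$ never occurs. Then $p_0\to1$ and $p_1\to e^{-kM}$, which is below $\alpha$ for a suitable fixed $M$.

Each round releases heat $O(t)$ and ends within $O(t)$ of a pure state, so it produces entropy $O(t\ln(1/t))$. The total is $O(\eta^{-1}\ln(1/\eta))$. Equation (19) with $g=0$ gives a lower bound of order $\eta^{-1}$. We have shown the following.

> **Theorem 2.** If every $f_\mu$ lies in $\operatorname{span}\{1,b_j\}$, then $\Sigma_*(\eta)=\Theta(\eta^{-2})$. Otherwise, for small $\eta$,
> $$
> C_1\,\eta^{-1}\le\Sigma_*(\eta)\le C_2\,\eta^{-1}\ln(1/\eta),
> $$
> with positive constants depending on the model and on $\alpha$.

Span conditions of this kind, and the idea of projecting away the known noise, come from work on estimating and discriminating Lindblad generators [10, 22, 23]. The resource there is time. Those results do not bound $\Sigma$, since an experiment may run for arbitrarily long while producing almost no entropy.

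## 6 Conclusions

De Barros and Oas identified the thermal bath as the obstacle to testing CCCH. We have seen that it does not make a test impossible, but that it imposes a minimum dissipation on every test. The minimum grows linearly with the ratio of decoherence to collapse, and quadratically when the bath monitors the conscious variable itself. This gives "for all practical purposes" a quantitative meaning that survives error correction. It applies to an observer running on a quantum computer as well as to an animal.

The closest thermodynamic results are the response uncertainty relations of Ptaszyński, Aslyamov and Esposito [24] and of Kwon, Chun, Park and Lee [25]. These bound the linear response of a classical jump process by its entropy production, while the quantum version in [25] uses the rate of jumps instead. For $g=1/r$, small $r$ and weak signals, (19) takes their classical form, $(p_0-p_1)^2/[p_1(1-p_1)]\lesssim r^2\Sigma/2$. Theorem 1 also covers finite perturbations, quantum feedback, and collapses that are not a change in any existing rate. Horowitz and Jacobs [26] studied the power needed to hold a given state against noise. Inequalities (15) and (17) supply the further step needed here, namely that every successful test must hold a definite amount of coherence over time.

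The assumptions limit the conclusion in three ways. First, the bath must keep the form (2) under the applied controls. An experimenter who could decouple the observer from it, or reverse it, would escape the bound. Second, the collapse must act on the pointer variables. Under pure dephasing, a collapse that moved the observer out of a configuration could be detected with $\Sigma=0$. Third, the cost is large only if $r$ is small. A theory in which a single molecule can make the difference between two sharply distinct experiences has $d=1$ and gains little protection. Our upper bounds, for their part, assume ideal control and count only the entropy produced through the bath.

Within these limits, CCCH can be falsified in principle, and any conclusive falsification consumes at least $4k_BT/r$ of free energy.
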